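\documentclass[12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1.1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\D}{\mathbb D}
\newcommand{\Sp}{\mathbb S}
\newcommand{\EE}{\mathcal E}
\newcommand{\HH}{\mathcal H}
\newcommand{\md}{\operatorname{md}}

\title[Uniformization of CAT($\kappa$) spheres]{Cone charts and \\ uniformization of CAT($\kappa$) spheres}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Near any point of a locally CAT($\kappa$) surface, an explicit average of distance functions is an almost isometric chart onto a neighborhood of the vertex of the tangent cone. This gives a short proof of the theorem of Breiner and Mese that a locally CAT($\kappa$) sphere is the image of the round sphere under a conformal harmonic homeomorphism. Their branched covering theorems follow from the same chart. MSC 58E20, 30F10, 53C23
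\end{abstract}

\maketitle

\section{Introduction}

By the classical uniformization theorem, a smooth Riemannian 2-sphere can be parameterized conformally by the round sphere $\Sp^2$. Morrey \cite{Morrey} and Ahlfors--Bers \cite{AB} extended this to bounded measurable Riemannian metrics. There is by now a large theory for surfaces that carry only a distance function (cf.~the survey \cite{Nt}). Under an upper curvature bound in the sense of Alexandrov, Breiner and Mese obtained a parameterization that is conformal at \emph{every} point. The purpose of this paper is to give a short proof of their main theorem.

\begin{theorem}[{\cite[Theorem 1.3]{BM}}] \label{main}
Let $(S,d)$ be a locally CAT($\kappa$) sphere. There is a harmonic homeomorphism $h:\Sp^2\to S$ such that $h$ and $h^{-1}$ are conformal, $h$ is almost conformal, and $E(h)=2\HH^2(S)$. Every finite energy homeomorphism $\Sp^2\to S$ that is conformal or almost conformal equals $h\circ M$ for a M\"obius transformation $M$.
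\end{theorem}

Here \emph{conformal} means 1-quasiconformal in the metric sense (cf.~Definition~\ref{def:conf}), and \emph{almost conformal} refers to the pullback metric (cf.~Definition~\ref{def:harm}). Since no orientation is prescribed, $M$ may reverse orientation.

We know of three earlier routes to such a parameterization. The proof in \cite{BM} obtains a harmonic sphere from the Sacks--Uhlenbeck theorem of \cite{B2}. It shows that this sphere is a branched cover by means of tangent maps, Kuwert's classification of homogeneous harmonic maps and V\"ais\"al\"a's theorem, and then passes to a quotient and removes singularities. A second route, pointed out by Chowdhury, Hu, Romney and Tsou \cite{CHRT}, is to prove by triangulation that $S$ has bounded integral curvature, and then to invoke the Reshetnyak--Huber theory of isothermal coordinates on such surfaces \cite{Re}. The third is to solve a Plateau problem in $S$ and prove that the solution is injective, as in the work of Mese \cite{Me} and Lytchak--Wenger \cite{LW1}, \cite{LW2}.

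Our proof of Theorem~\ref{main} uses none of these theories. It solves no variational problem, uses no regularity theory for harmonic maps, and does not triangulate or approximate $S$. Instead, the following chart reduces the theorem to textbook facts about quasiconformal maps of the plane. For $\beta\ge1$, we write the Euclidean cone of total angle $2\pi\beta$ as $(\C,\delta)$, where $\delta$ is the length metric of
\[
g_\beta=dr^2+\beta^2r^2\,d\theta^2 .
\]
Thus $\delta(0,z)=|z|$ and $|z-w|\le\delta(z,w)\le\beta|z-w|$.

\begin{theorem} \label{chart}
Let $p$ be a point of a locally CAT($\kappa$) surface $(S,d)$. There are $\beta\geq 1$ and a bi-Lipschitz homeomorphism $F$ from an open neighborhood of $p$ onto a domain in $\C$ such that $F(p)=0$ and
\begin{equation} \label{strict}
\lim_{\substack{x,y\to p\\ x\ne y}}\frac{\delta(F(x),F(y))}{d(x,y)}=1 .
\end{equation}
\end{theorem}

The existence of almost isometric charts into cones is known. It is part of the structure theory of Nagano, Shioya and Yamaguchi \cite[Theorem 1.1]{NSY}, and for surfaces of bounded integral curvature it goes back to Reshetnyak \cite[\S9]{Re} and Burago \cite{Bu}. We do not use these results. Our contribution is the explicit formula \eqref{F} for $F$, which to our knowledge is new and for which \eqref{strict} can be checked in a page.

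The chart also shortens the proofs of the other two theorems of \cite{BM}, although we no longer need them for uniformization.

\begin{theorem}[{\cite[Theorems 1.1 and 1.2]{BM}}] \label{branched}
Let $S$ be an oriented locally CAT($\kappa$) surface.
\begin{enumerate}
\item[(a)] A non-constant proper harmonic map from a Riemann surface to $S$ that is non-degenerate or almost conformal is a branched cover. If it has degree $1$, it is a homeomorphism.
\item[(b)] If $S$ is a sphere, every non-constant harmonic map $\Sp^2\to S$ is an almost conformal branched cover. If it has degree $1$, it is a conformal homeomorphism with conformal inverse.
\end{enumerate}
\end{theorem}

\noindent{\sc Main ideas and outline of the paper:}
\smallskip

{\sc Part I} (Sections 2--3) constructs the chart. A point of a cone can be recovered by averaging its inner products with all unit directions. We define $F$ by the same average, with distance functions on $S$ in place of inner products. Then $F$ agrees to first order at $p$ with the logarithm map, which is not injective when geodesics branch. However, distance functions are convex along geodesics, and when convex functions converge to a differentiable limit, their slopes converge too. This upgrades the first order expansion to \eqref{strict}.

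Distance coordinates, and the combined use of convexity and geodesic extension, are standard tools under an upper curvature bound (cf.~Lytchak--Nagano \cite{LN}). Averaged distance functions were used as coordinates under a lower bound by Otsu--Shioya \cite{OS}. The idea of recognizing the space of directions by Moore's theorem is taken from \cite[Appendix B]{BM}.
\smallskip

{\sc Part II} (Sections 4--5) applies the chart.
\begin{itemize}
\item[\S4] {\sc Proof of Theorem~\ref{main}.} Solving the Beltrami equation in each chart makes $S$ a Riemann surface. This step is classical, and was carried out for more general metric surfaces by Ikonen \cite{Ik}. Harmonicity follows by comparing area with energy, as in \cite[\S5.2]{BM}. Conformality at every point follows from \eqref{strict} and a normal family argument.
\item[\S5] {\sc Non-degenerate harmonic maps.} We prove Theorem~\ref{branched}. This is the only section that uses the theory of harmonic maps, and Theorem~\ref{main} does not depend on it.
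\end{itemize}

\section{Preliminaries}

\subsection{CAT($\kappa$) surfaces} \label{sec:cat}
Surfaces are connected and have no boundary. A \emph{locally CAT($\kappa$) surface} is a complete geodesic space $(S,d)$, homeomorphic to a surface, in which each point is the center of a closed ball that is CAT($\kappa$). It is a \emph{locally CAT($\kappa$) sphere} if it is homeomorphic to $\Sp^2$. We may assume $\kappa>0$.

Fix $p\in S$ and write $|x|=d(p,x)$. Choose $R<\pi/(4\sqrt\kappa)$ so small that $B=\{|x|\le R\}$ is compact, convex and CAT($\kappa$), and put $\partial B=\{|x|=R\}$. For $x,y\in B\setminus\{p\}$, let $\angle(x,y)$ be the angle at $p$ between the geodesics to $x$ and $y$. Let $\tilde\angle(x,y)$ be the comparison angle in the sphere of curvature $\kappa$. We use the following facts from \cite[II.1.4, II.3.1--3.5, II.3.19, II.5.12]{BH}.
\begin{itemize}
\item[(C1)] Geodesics in $B$ are unique and vary continuously with their endpoints. By comparison with the sphere, $d(a,\cdot)$ is convex along them for each $a\in B$.
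\item[(C2)] Since $S$ is a manifold, every geodesic in $B$ extends to a geodesic with both endpoints on $\partial B$.
\item[(C3)] The function $\angle(x,y)$ is continuous. As one of $x,y$ moves to $p$ along its geodesic, the other being fixed, $\tilde\angle(x,y)$ decreases to $\angle(x,y)$.
\item[(C4)] The \emph{space of directions} $(\EE,\angle)$ is the quotient of $B\setminus\{p\}$ by the relation $\angle=0$. It is compact by (C2) and (C3), and it is CAT(1). In particular, directions at distance less than $\pi$ are joined by a geodesic of $\EE$.
\end{itemize}
We write $[x]\in\EE$ for the direction of $x$. The \emph{tangent cone} is the Euclidean cone over $\EE$, with distance given by
\[
\delta^2(s\xi,t\eta)=s^2+t^2-2st\cos\angle(\xi,\eta).
\]
We put $\log x=|x|\,[x]$ and $\log p=0$.

\subsection{Energy and metric differentials} \label{sec:energy}
We use the Korevaar--Schoen space $W^{1,2}$ \cite{KS}, as described in \cite[\S\S3--4]{LW1}. Let $\Omega\subset\C$ be a domain and $u\in W^{1,2}_{loc}(\Omega,S)$. At a.e.~$z$ there is a seminorm $\md u_z$, the \emph{approximate metric differential}, such that
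\begin{equation} \label{md}
d(u(z'),u(z))=\md u_z(z'-z)+o(|z'-z|)
\end{equation}
as $z'\to z$ within a set of density $1$ at $z$. Quadrilateral comparison gives the parallelogram law, so $\pi_u=(\md u)^2$ is a.e.~a quadratic form, the \emph{pullback metric} (cf.~\cite[\S3]{B1}, \cite[\S11]{LW1}). The \emph{energy} is $E(u)=\int\operatorname{tr}\pi_u$. It is conformally invariant, and hence defined for maps from Riemann surfaces.

Composition with an $L$-Lipschitz map preserves $W^{1,2}$ and equality of traces, and multiplies $\md u$ by at most $L$. For maps $f$ into $\C$ these notions are the usual ones, and we write $J_f=\det df$.

\begin{definition} \label{def:harm}
A $W^{1,2}_{loc}$ map $u$ from a Riemann surface to $S$ is \emph{almost conformal} if, in holomorphic coordinates, $\pi_u$ is a.e.~a multiple of the Euclidean metric. It is \emph{harmonic} if each point is the center of a coordinate disk $\D$ with the following property: $u(\D)$ lies in an open ball of $S$, and $u|_\D$ has least energy among maps into the corresponding closed ball with the same trace.
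\end{definition}

If $u$ is Lipschitz, then at a.e.~$z$ the expansion \eqref{md} holds with no restriction on $z'$. If $u$ is also injective, then $\HH^2(u(A))=\int_A\sqrt{\det\pi_u}$ for Borel sets $A$. These are Kirchheim's versions of Rademacher's theorem and the area formula \cite[Theorems 2 and 7]{Ki}.

\subsection{Quasiconformal maps}

\begin{definition} \label{def:conf}
A homeomorphism $u$ between metric surfaces is \emph{conformal} if, at every point $x$,
\[
H_u(x):=\limsup_{r\to0}\frac{\max\{d(u(x),u(y)): d(x,y)=r\}}{\min\{d(u(x),u(y)): d(x,y)=r\}}=1 .
\]
\end{definition}

A homeomorphism $f\in W^{1,2}_{loc}$ between plane domains, of either orientation, is \emph{$K$-quasiconformal} if $\max_{|\omega|=1}|df(\omega)|\le K\min_{|\omega|=1}|df(\omega)|$ a.e. The following facts can be found in \cite{LV}.
\begin{itemize}
\item[(Q1)] Quasiconformal maps are closed under composition and inversion. They preserve null sets, obey the change of variables formula, and are differentiable a.e.~with non-zero Jacobian of constant sign. A 1-quasiconformal map is holomorphic or antiholomorphic.
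\item[(Q2)] (Measurable Riemann mapping theorem.) Let $g$ be a measurable Riemannian metric on a plane domain $V$, uniformly comparable to the Euclidean metric. Then there is a quasiconformal map $f$ from a plane domain onto $V$ such that $f^*g$ is a.e.~a multiple of the Euclidean metric.
\item[(Q3)] A sequence of $K$-quasiconformal embeddings $\{|z|<R_n\}\to\C$ that fix $0$ and $1$, with $R_n\to\infty$, has a subsequence converging locally uniformly to a $K$-quasiconformal homeomorphism of $\C$.
\end{itemize}

\section{Cone charts}

The goal of this section is to prove Theorem~\ref{chart}. We keep the notation of Subsection~\ref{sec:cat}.

\subsection{The tangent cone}

\begin{lemma} \label{firstorder}
As $x,y\to p$, and uniformly in $a\in\partial B$,
\begin{align}
d(x,y)&=\delta(\log x,\log y)+o(|x|+|y|), \label{e1}\\
R-d(a,x)&=|x|\cos\angle(a,x)+o(|x|). \label{e2}
\end{align}
\end{lemma}

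\begin{proof}
For $b\in\partial B$, let $b_t$ be the point at distance $t$ from $p$ on the geodesic to $b$. As $t\downarrow0$, the continuous functions $(a,b)\mapsto\tilde\angle(a,b_t)$ on $\partial B\times\partial B$ decrease to the continuous function $\angle(a,b)$. By Dini's theorem the convergence is uniform. Given $x,y\ne p$, extend the geodesics from $p$ through $x$ and $y$ to points $b$ and $a$ of $\partial B$. Then
\[
\angle(y,x)\le\tilde\angle(y,x)\le\tilde\angle(a,b_{|x|})=\angle(y,x)+o(1)
\]
as $x\to p$, uniformly in $y\in B\setminus\{p\}$. Both formulas now follow from the spherical law of cosines.
\end{proof}

\begin{lemma} \label{circle}
The space $\EE$ is a circle of length $2\pi\beta$ for some $\beta\ge1$, and $\angle$ is the arc distance truncated at $\pi$.
\end{lemma}

\begin{proof}
By Moore's theorem \cite{Moore}, a compact connected metric space with more than one point is a topological circle if the removal of any two distinct points disconnects it. Choose a closed topological disk $\Delta\subset B\setminus\partial B$ whose interior contains a ball $B'=\{|x|<\epsilon\}$. By (C2), the continuous map $x\mapsto[x]$ sends $\partial\Delta$ onto $\EE$, so $\EE$ is connected. A geodesic through $p$ provides two directions at distance $\pi$.

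Let $\xi\ne\eta$ in $\EE$. Follow geodesics from $p$ in these directions until they first reach $\partial\Delta$. By uniqueness of geodesics they meet only at $p$, so their union $\Gamma$ is an arc. By the Schoenflies theorem, $(\Delta,\Gamma)$ is homeomorphic to a round disk with a diameter. Let $\Delta_1,\Delta_2$ be the components of $\Delta\setminus\Gamma$, and put
\[
\EE_i=\{[x]:x\in\Delta_i\cap B'\}\setminus\{\xi,\eta\}.
\]
These sets cover $\EE\setminus\{\xi,\eta\}$. Neither is empty, because the directions of the points of a small semicircle about $p$ in $\overline{\Delta_i}$ form a connected set containing $\xi$ and $\eta$.

Let $\zeta_i\in\EE_i$ for $i=1,2$. The geodesic from $p$ to a point of $\Delta_i\cap B'$ with direction $\zeta_i$ meets $\Gamma$ only at $p$. So, for small $t$, its point $x_i$ with $|x_i|=t$ lies in $\Delta_i$. The geodesic from $x_1$ to $x_2$ stays in $\{|x|\le t\}$, and hence meets $\Gamma$ at a point $y$. Divide the inequality $d(x_1,x_2)\ge d(x_1,y)$ by $t$ and let $t\to0$. By \eqref{e1}, $\delta(\zeta_1,\zeta_2)$ is at least the distance from $\zeta_1$ to the union of the rays through $\xi$ and $\eta$. This bound is positive and independent of $\zeta_2$. Thus $\EE_1$ misses the closure of $\EE_2$, and vice versa. Hence $\EE\setminus\{\xi,\eta\}$ is disconnected, and $\EE$ is a topological circle.

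By (C4), one of the two arcs between directions at distance less than $\pi$ is a geodesic. For nearby directions it must be the small arc. So $\EE$ is locally isometric to an interval, its length is finite, and $\angle$ is the truncated arc distance. The length is at least $2\pi$ because the distance $\pi$ occurs.
\end{proof}

\subsection{Construction of the chart}
Parameterize $\EE$ with constant speed by $\theta\in\R/2\pi\Z$. This identifies the tangent cone with the cone $(\C,\delta)$ of the introduction. Put
\[
\ell_\theta(z)=|z|\cos\angle(\theta,\arg z).
\]
For $z\neq0$, the positive part $\ell_\theta^+(z)$ equals $|z|\cos(\beta(\theta-\arg z))$ if $|\theta-\arg z|\le\pi/(2\beta)$, and vanishes otherwise. The substitution $s=\theta-\arg z$ therefore gives
\begin{equation} \label{reproduce}
z=\frac1m\int_0^{2\pi}\ell^+_\theta(z)\,e^{i\theta}\,d\theta,
\qquad\text{where } m=\int_{-\pi/(2\beta)}^{\pi/(2\beta)}\cos(\beta s)\cos s\,ds>0 .
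\end{equation}
We imitate this formula on $B$ by setting
\[
b_\theta(x)=\min\{R-d(a,x): a\in\partial B,\ [a]=\theta\}
\]
and
\begin{equation} \label{F}
F(x)=\frac1m\int_0^{2\pi}b^+_\theta(x)\,e^{i\theta}\,d\theta .
\end{equation}
The minimum is over a non-empty compact set. By compactness of $\partial B$ it is lower semicontinuous in $\theta$, so the integral exists. Each $b_\theta$ is 1-Lipschitz and, by (C1), concave along geodesics. In particular $F$ is Lipschitz. By \eqref{e2} and \eqref{reproduce}, as $x\to p$,
\begin{equation} \label{e3}
b_\theta(x)=\ell_\theta(\log x)+o(|x|)\ \text{ uniformly in }\theta,
\qquad F(x)=\log x+o(|x|).
\end{equation}

\begin{proof}[Proof of Theorem~\ref{chart}]
It suffices to prove \eqref{strict}. Indeed, $F$ is then bi-Lipschitz on a small open ball about $p$, whose image is open by invariance of domain.

Let $x_n\ne y_n$ tend to $p$, labeled so that $r_n:=|x_n|\ge|y_n|$. We need only show that the ratio in \eqref{strict} tends to $1$ along a subsequence. By (C2), for large $n$ there is a unit speed geodesic $\gamma_n:[-R/2,R/2]\to B$ with $\gamma_n(0)=x_n$ and $\gamma_n(r_nt_n)=y_n$, where $0<t_n\le2$. Put
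\[
c_n(t)=\frac{F(\gamma_n(r_nt))}{r_n},
\qquad\text{so that}\qquad
\frac{\delta(F(x_n),F(y_n))}{d(x_n,y_n)}=\frac{\delta(c_n(0),c_n(t_n))}{t_n}.
\]
The curves $c_n$ are uniformly Lipschitz and $|c_n(0)|\to1$. After passing to a subsequence, $t_n$ converges and $c_n$ converges locally uniformly to a curve $c:\R\to\C$. By \eqref{e1} and \eqref{e3}, $c$ is a unit speed geodesic of $(\C,\delta)$. If $\lim t_n>0$, the ratio tends to $1$ and we are done.

Suppose $t_n\to0$. Since $|c(0)|=1$, the metric $g_\beta$ is smooth near $c(0)$. So $c$ is smooth near $0$, and $c'(0)$ is a $g_\beta$-unit vector. It is therefore enough to show that
\begin{equation} \label{slope}
\frac{c_n(t_n)-c_n(0)}{t_n}\to c'(0).
\end{equation}
Fix $\theta$. By \eqref{e3}, the concave 1-Lipschitz functions $\phi_n(t)=b_\theta(\gamma_n(r_nt))/r_n$ converge pointwise to $\phi(t)=\ell_\theta(c(t))$. For all but two values of $\theta$ we have $\phi(0)\ne0$, and we claim that then
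\begin{equation} \label{slope2}
\frac{\phi^+_n(t_n)-\phi^+_n(0)}{t_n}\to\frac{d}{dt}\Big|_{t=0}\ell^+_\theta(c(t)).
\end{equation}
If $\phi(0)<0$, both sides vanish for large $n$. If $\phi(0)>0$, the positive parts can be dropped for large $n$, and $\phi$ is smooth near $0$. For fixed $s>0$ and large $n$, concavity gives
\[
\frac{\phi_n(s)-\phi_n(0)}{s}\le\frac{\phi_n(t_n)-\phi_n(0)}{t_n}\le\frac{\phi_n(0)-\phi_n(-s)}{s}.
\]
Letting $n\to\infty$ and then $s\to0$ proves \eqref{slope2}.

Now multiply \eqref{slope2} by $e^{i\theta}/m$ and integrate in $\theta$. All difference quotients of $\phi_n^+$ and $\phi^+$ are bounded by $1$, so dominated convergence applies both to the limit and to the derivative. By \eqref{F} and \eqref{reproduce}, the result is \eqref{slope}.
\end{proof}

\section{Proof of Theorem~\ref{main}}

\subsection{Existence and uniqueness of almost conformal homeomorphisms}
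Let $F:U\to V\subset\C$ be a chart given by Theorem~\ref{chart}, and let $g$ be the pullback metric of the Lipschitz map $F^{-1}$. For $w$ outside a Borel null set $N\subset V$,
\begin{equation} \label{g}
d(F^{-1}(w'),F^{-1}(w))=|w'-w|_{g(w)}+o(|w'-w|).
\end{equation}
We take $g$ to be Euclidean on $N$. As $F$ is bi-Lipschitz, $g$ is uniformly comparable to the Euclidean metric.

Let $u$ be a $W^{1,2}_{loc}$ map from a plane domain into $U$, and put $f=F\circ u$. By the Euclidean area formula, $J_f=0$ a.e.~on $f^{-1}(N)$. Combining \eqref{g} with the approximate differentiability of $f$, we obtain
\begin{equation} \label{chain}
\pi_u=f^*g\quad\text{a.e.~on }\{J_f\ne0\}.
\end{equation}

\begin{lemma} \label{transition}
Let $u_1,u_2$ be almost conformal topological embeddings of plane domains into $U$. Then each $f_i=F\circ u_i$ is quasiconformal, and $u_2^{-1}\circ u_1$ is holomorphic or antiholomorphic on each component of its domain.
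\end{lemma}

\begin{proof}
If $F$ is $L$-bi-Lipschitz, then $|df_i(\omega)|$ is within a factor $L$ of $\md u_i(\omega)$, which does not depend on the unit vector $\omega$. So $f_i$ is $L^2$-quasiconformal. By (Q1) and \eqref{chain}, $f_i^*g$ is a.e.~a positive multiple of the Euclidean metric. By the chain rule, the quasiconformal map $f_2^{-1}\circ f_1=u_2^{-1}\circ u_1$ is 1-quasiconformal.
\end{proof}

\begin{proposition} \label{exist}
For a locally CAT($\kappa$) sphere $S$, there is an almost conformal homeomorphism $h:\Sp^2\to S$, and it is unique up to a M\"obius transformation.
\end{proposition}

\begin{proof}
For each chart $F$, take $f$ as in (Q2). By \eqref{chain}, $F^{-1}\circ f$ is an almost conformal parameterization of $U$. Orient $S$. After precomposing with complex conjugation where necessary, all these parameterizations preserve orientation. By Lemma~\ref{transition}, they form a holomorphic atlas. The classical uniformization theorem gives a biholomorphic map $h$ from $\Sp^2$ to the resulting Riemann surface, and $h$ is almost conformal by construction. Uniqueness follows from Lemma~\ref{transition}.
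\end{proof}

\subsection{Area and energy}

\begin{proposition} \label{harm}
An almost conformal homeomorphism $h:\Sp^2\to S$ is harmonic, and $E(h)=2\HH^2(S)$.
\end{proposition}

\begin{proof}
Given a point of $\Sp^2$, choose a chart $F:U\to V$ at its image and an open ball about that image with closure $\bar B\subset U$. Let $\D$ be a small coordinate disk, centered at the point, whose closure is mapped by $h$ into this open ball. Put $f=F\circ h|_\D$ and $\rho=\sqrt{\det g}$. The map $f$ is quasiconformal, so for Borel sets $A\subset\D$,
\begin{equation} \label{area}
\frac12\int_A\operatorname{tr}\pi_h=\int_A\sqrt{\det\pi_h}=\int_A\rho(f)|J_f|=\int_{f(A)}\rho=\HH^2(h(A)).
\end{equation}
Summing over a finite partition of $\Sp^2$ into such sets gives $E(h)=2\HH^2(S)$.

Let $u\in W^{1,2}(\D,\bar B)$ have the same trace as $h$, and put $\tilde f=F\circ u$. We claim that, for every bounded Borel function $\varphi$ on $\C$,
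\begin{equation} \label{null}
\int_\D\varphi(\tilde f)J_{\tilde f}=\int_\D\varphi(f)J_f .
\end{equation}
If $\varphi\in C_c^\infty$, then $\varphi$ is the Jacobian of the smooth Lipschitz map $\Phi(x,y)=(\int_0^x\varphi(s,y)\,ds,\,y)$. The two integrands are then the Jacobians of $\Phi\circ\tilde f$ and $\Phi\circ f$, and the integral of the Jacobian of a map in $W^{1,2}(\D,\C)$ depends only on its trace. Hence the finite signed measures $\tilde f_*(J_{\tilde f}\,dxdy)$ and $f_*(J_f\,dxdy)$ coincide, which is \eqref{null}.

Finally, $\frac12\operatorname{tr}\pi_u\ge\sqrt{\det\pi_u}$, and $J_f$ has constant sign. So \eqref{chain}, \eqref{null} and \eqref{area} give
\[
\frac12E(u)\ge\int_\D\rho(\tilde f)|J_{\tilde f}|\ge\Big|\int_\D\rho(\tilde f)J_{\tilde f}\Big|=\int_\D\rho(f)|J_f|=\frac12E(h|_\D). \qedhere
\]
\end{proof}

\subsection{Conformality at every point}

\begin{proposition} \label{conf}
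A finite energy homeomorphism $h:\Sp^2\to S$ is almost conformal if and only if it is conformal. In that case $h^{-1}$ is conformal as well.
\end{proposition}

\begin{proof}
At a given point of $\Sp^2$ we use a stereographic coordinate $z$ centered there, so that the spherical distance from the point is $2\arctan|z|$. Let $p=h(0)$.

Suppose $h$ is conformal and \eqref{md} holds at $0$. By Fubini's theorem, there are radii $r_n\to0$ such that the set of density $1$ in \eqref{md} fills a proportion tending to $1$ of the circle $|z|=r_n$. On these circles, the maximum of $d(h(\cdot),p)/r_n$ is at least $\max_{|\omega|=1}\md h_0(\omega)-o(1)$, and the minimum is at most $\min_{|\omega|=1}\md h_0(\omega)+o(1)$. Since $H_h(0)=1$, the seminorm $\md h_0$ is constant on unit vectors. Thus $h$ is almost conformal.

Conversely, suppose $h$ is almost conformal, and let the given point be arbitrary. Take $F$ and $\beta$ from Theorem~\ref{chart} at $p$. The radial stretch $Q(re^{i\theta})=r^{1/\beta}e^{i\theta}$ is quasiconformal, and away from $0$ it is conformal from $g_\beta$ to the Euclidean metric. Hence $k=Q\circ F\circ h$ is quasiconformal near $0$. By \eqref{strict}, for each $\epsilon>0$ the map $F$ is $(1+\epsilon)$-bi-Lipschitz from some neighborhood of $p$ into $(\C,\delta)$. Therefore $k$ is $(1+\epsilon)^2$-quasiconformal on some neighborhood of $0$. Moreover,
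\[
d(h(z),p)=(1+o(1))\,|k(z)|^\beta\quad\text{as }z\to0 .
\]

Let $0<|z_n'|\le|z_n|\to0$. The maps $k_n(\zeta)=k(z_n\zeta)/k(z_n)$ fix $0$ and $1$, and they are $K_n$-quasiconformal on $\{|\zeta|<|z_n|^{-1/2}\}$ with $K_n\to1$. By (Q3) and (Q1), every subsequence has a further subsequence converging to $\zeta$ or $\bar\zeta$. So $|k_n(\zeta)|\to|\zeta|$ uniformly for $|\zeta|\le1$. Taking $\zeta=z_n'/z_n$, we find
\begin{equation} \label{power}
\frac{d(h(z_n'),p)}{d(h(z_n),p)}-\Big|\frac{z_n'}{z_n}\Big|^\beta\to0 .
\end{equation}
If $|z_n'|=|z_n|$, then the first ratio in \eqref{power} tends to $1$, which shows $H_h(0)=1$. If $d(h(z_n'),p)=d(h(z_n),p)$, then $|z_n'/z_n|\to1$, which shows $H_{h^{-1}}(p)=1$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
Take $h$ from Proposition~\ref{exist}. It has the stated properties by Propositions~\ref{harm} and~\ref{conf}. A conformal homeomorphism of finite energy is almost conformal by Proposition~\ref{conf}, so the uniqueness statement follows from Proposition~\ref{exist}.
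\end{proof}

\section{Non-degenerate harmonic maps}

We first recall the tangent maps in terms of which non-degeneracy is defined. They were introduced by Gromov and Schoen \cite{GS}. The facts in the next paragraph are proved for CAT($\kappa$) targets in \cite[\S\S6--8]{B1}, and we normalize as in \cite{BM}.

Harmonic maps are locally Lipschitz. Let $u:\D\to S$ be harmonic and not constant near $0$, and put $\mu_\sigma^2=\sigma^{-1}\int_{|z|=\sigma}d^2(u,u(0))\,ds$. As $\sigma\to0$, the maps $z\mapsto u(\sigma z)$ into $(S,d/\mu_\sigma)$ are uniformly Lipschitz on compact subsets of $\D$. Every sequence $\sigma_j\to0$ has a subsequence along which they converge, in the pullback sense, to a \emph{tangent map} $u_*$ from $\D$ to a CAT(0) space $(X_*,d_*)$. In particular,
\[
d(u(\sigma_jz),u(\sigma_jz'))/\mu_{\sigma_j}\to d_*(u_*(z),u_*(z')).
\]
The map $u_*$ is non-constant and homogeneous of some degree $\alpha\ge1$. That is, $t\mapsto u_*(tz)$, $0\le t\le1$, traces a geodesic, and $d_*(u_*(tz),u_*(0))=t^\alpha d_*(u_*(z),u_*(0))$.

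\begin{definition}[\cite{BM}]
A harmonic map is \emph{non-degenerate} if each of its tangent maps, at each point, satisfies $u_*(z)\ne u_*(0)$ for $z\neq0$.
\end{definition}

Let $F$ be the chart at $u(0)$, and put $v_j(z)=F(u(\sigma_jz))/\mu_{\sigma_j}$. Along a further subsequence, $v_j$ converges locally uniformly to a map $v:\D\to\C$ with $v(0)=0$. By \eqref{strict}, $\delta(v(z),v(z'))=d_*(u_*(z),u_*(z'))$. Consequently
\begin{equation} \label{homog}
v\not\equiv0\qquad\text{and}\qquad v(tz)=t^\alpha v(z)\ \text{ for }0\le t\le1 .
\end{equation}

\begin{lemma} \label{limit}
On $\{v\ne0\}$, the map $v$ is harmonic in the local Euclidean coordinates of the flat metric $g_\beta$. If $u$ is non-degenerate or almost conformal, then $v$ vanishes only at $0$.
\end{lemma}

\begin{proof}
Let $D$ be a small closed disk such that $v(D)$ lies in an open subset $W$ of the punctured cone isometric to a Euclidean disk. We compute in the Euclidean coordinates of $W$. For large $j$, let $w_j:D\to W$ be the classical harmonic extension of $v_j|_{\partial D}$. Scaling the cone by $\mu_{\sigma_j}$ and applying $F^{-1}$ turns $w_j$ into a competitor for $u(\sigma_j\,\cdot)$ on $D$. So \eqref{strict} gives $E(v_j|_D)\le(1+o(1))E(w_j)$. These energies are bounded, and hence
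\[
\int_D|dv_j-dw_j|^2=E(v_j|_D)-E(w_j)\to0 .
\]
By the maximum principle, $w_j$ converges uniformly to a harmonic map, and by the Poincar\'e inequality this map is $v$. It also follows that $dv_j\to dv$ in $L^2_{loc}$ in the interior of $D$.

If $u$ is non-degenerate, the last assertion holds by definition. If $u$ is almost conformal, then \eqref{strict} and the convergence of $dv_j$ show that $v^*g_\beta$ is a multiple of the Euclidean metric on $\{v\ne0\}$. The angular derivative of $v$ is then $g_\beta$-orthogonal to its radial derivative $\alpha v/|z|$. So, along each circle $|z|=r$, the function $|v|$ is locally constant wherever it is non-zero, and hence it is constant. By \eqref{homog}, $|v(z)|=C|z|^\alpha$ with $C>0$.
\end{proof}

\begin{lemma} \label{open}
If $u$ is non-degenerate or almost conformal, then $0$ is isolated in $u^{-1}(u(0))$, and $u$ maps neighborhoods of $0$ onto neighborhoods of $u(0)$.
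\end{lemma}

\begin{proof}
If $u(z_j)=u(0)$ with $0\neq z_j\to0$, then the choice $\sigma_j=2|z_j|$ produces a limit $v$ with a zero on $|z|=\frac12$. This contradicts Lemma~\ref{limit}.

Now take any limit $v$, and suppose that its winding number about $0$ along $|z|=\frac12$ is zero. Then $\vartheta=\beta\arg v$ has a continuous branch on $\D\setminus\{0\}$. It is constant along rays, so it attains a maximum $\vartheta_0$. The function $|v|e^{i(\vartheta-\vartheta_0)}$ is harmonic on $\D\setminus\{0\}$, since locally it is $v$ written in a Euclidean coordinate. Near a point where $\vartheta=\vartheta_0$, its imaginary part is non-positive and vanishes at the point, hence vanishes identically. Thus $\{\vartheta=\vartheta_0\}$ is open and closed, and $\vartheta\equiv\vartheta_0$. So $|v|$ is harmonic on $\D\setminus\{0\}$ and, being continuous, on $\D$. This is impossible because $|v|$ has a strict minimum at $0$.

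The winding number is therefore non-zero, for $v$ and for $v_j$ with $j$ large. Hence $u(\{|z|<\sigma_j\})$ contains a neighborhood of $u(0)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{branched}]
(a) Let $u:\Sigma\to S$ be the map, and let $Z\neq\Sigma$ be the open set of points near which $u$ is constant. A boundary point of a component of $Z$ would lie outside $Z$ without being isolated in its fiber, contrary to Lemma~\ref{open}. So $Z$ is empty, and $u$ is open and discrete by the same lemma.

By Sto\"ilow's theorem (cf.~\cite{LP}), a continuous, open and discrete map between surfaces has the form $z\mapsto z^n$, $n\geq1$, in suitable topological coordinates at each point. Being proper, $u$ is thus a branched cover with finitely many sheets. The complement of the discrete branch set is connected, so $u$ preserves orientation on all of it or reverses orientation on all of it. Hence the number of sheets is $|\deg u|$, and $u$ is a homeomorphism if $\deg u=1$.

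(b) Stationarity of the energy under variations of the domain says that the Hopf differential, the $(2,0)$-part of $\pi_u$, is holomorphic (cf.~\cite[Lemma 1.1]{Sc}). On $\Sp^2$ it therefore vanishes, so $u$ is almost conformal. Now apply (a) and Proposition~\ref{conf}.
\end{proof}

\end{document}
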